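\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\makeatletter
\def\paragraph{\@startsection{paragraph}{4}\z@{0.3em}{-.5em}{$\bullet$ \ \normalfont\itshape}}
\makeatother
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dS}{\mathbb{S}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bt}{{\bf t}}
\newcommand{\bw}{{\bf w}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\FQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,{\rm d}}
\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Regularity of the magnetic ground energy on wedges]{Optimal regularity of the ground energy of the magnetic Laplacian on wedges}
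\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Neumann Laplacian with a constant magnetic field on an infinite 3d wedge. Its ground energy is known to be H\"older continuous in the field and the opening, and Lipschitz where it lies strictly below the energy of the faces. We prove that it is Lipschitz without this assumption, uniformly over all unit fields and all openings in $[0,2\pi]$. This is optimal: the ground energy is not differentiable at some fields tangent to a face. Away from tangent fields it is semiconcave. We also find its limit for vanishing opening, with an error bound that is uniform in the field.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Model operators for domains with edges}
\paragraph{Semiclassical background}
In a corner domain $\Omega\subset\R^3$, the lowest Neumann eigenvalue of $(-ih\nabla-\bA)^2$ is governed, as $h\to0$, by the infimum over $x\in\overline\Omega$ of a local ground energy (see \cite{BDP}). This local energy is obtained by freezing the magnetic field at $x$ and replacing $\Omega$ with its tangent cone. Along an edge the tangent cones are wedges, whose opening and orientation vary from point to point. The subject of this article is the regularity of the local energy under these variations.

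\paragraph{The operator on a wedge}
For a non-empty open set $\Omega\subset\R^3$ and $\bA\in L^\infty_{\rm loc}(\Omega,\R^3)$ we set
\[
e(\bA,\Omega):=\inf_{u\ne0}\frac{\|(-i\nabla-\bA)u\|^2}{\|u\|^2},
\]
where $u$ runs over the functions of $L^2(\Omega)$ such that $(-i\nabla-\bA)u\in L^2(\Omega)$. This is the bottom of the spectrum of the magnetic Laplacian with Neumann condition. It does not change when the gradient of a real, locally Lipschitz function is added to $\bA$. If $\bA$ is linear and $\curl\bA=\bB=(b_1,b_2,b_3)$, we denote it by $E(\bB,\Omega)$.

Let $(r,\psi)$ be the polar coordinates of the $(x_1,x_2)$-plane. For $\alpha\in(0,2\pi]$ we introduce the sector, the wedge and its ground energy:
\[
\cS_\alpha:=\{r>0,\ |\psi|<\tfrac\alpha2\},\qquad \cW_\alpha:=\cS_\alpha\times\R,\qquad E(\bB,\alpha):=E(\bB,\cW_\alpha).
\]
Thus $\cW_\pi$ is a half-space and $\cW_{2\pi}$ is the space slit along a half-plane. Scaling and complex conjugation give $E(t\bB,\alpha)=|t|E(\bB,\alpha)$ for $t\in\R$.

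\subsection{The problem}
\paragraph{Energy of the faces}
For $\alpha\in(0,2\pi)\setminus\{\pi\}$, let $\Pi^\pm_\alpha$ be the half-spaces tangent to $\cW_\alpha$ along its two faces, and let
\[
E^*(\bB,\alpha):=\min\{E(\bB,\Pi_\alpha^+),E(\bB,\Pi_\alpha^-)\}.
\]
Popoff \cite{Pop} proved that $E\le E^*$ and that $E$ is continuous on $\dS^2\times(0,2\pi)$. The journal version of that work shows in addition that $E$ is H\"older continuous, and Lipschitz where $E<E^*$.

The gap $E^*-E$ enters for the following reason. A change of $\bB$ or of $\alpha$ modifies the potential by a term that grows linearly with $r$. To control this term one uses the decay of ground states away from the edge, and the decay is provided by the gap. However, the gap closes as $\alpha\to\pi$, and it vanishes for some fields tangent to a face (see \cite{PopT}).

\paragraph{Results and consequences}
Our main result, Theorem \ref{T:main}, requires no gap and covers the closed range of openings. There is a universal constant $C$ such that
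\begin{equation}\label{E:intro}
|E(\bB,\alpha)-E(\bB',\alpha')|\le|\bB-\bB'|+C|\alpha-\alpha'|
\end{equation}
for all $\bB,\bB'\in\dS^2$ and all $\alpha,\alpha'\in[0,2\pi]$. Here $E(\bB,0):=\Xi_0|b_2|$, and $\Xi_0\approx0.863$ is the constant defined in \eqref{D:Lambda}. In particular $E(\bB,\alpha)\to\Xi_0|b_2|$ as $\alpha\to0$, which answers a question left open in \cite[Section 5]{Pop}. Theorem \ref{T:thin} gives a more precise asymptotic formula.

Lipschitz continuity cannot be improved to differentiability. For $\bB=(\frac1{\sqrt2},\frac1{\sqrt2},0)$, the computations of \cite[Section 6]{Pop} suggested that $\alpha\mapsto E(\bB,\alpha)$ has a corner at $\frac\pi2$. Theorem \ref{T:corner} proves this and gives the two slopes. Theorem \ref{T:semi} shows that $E$ is locally semiconcave, except possibly at tangent fields for which the edge does not lower the energy.

From \eqref{E:intro} we deduce a converse to $E\le E^*$, namely $E\ge E^*-C|\alpha-\pi|$, and the order of this bound is optimal. We also show that for every opening in $(\pi,2\pi)$ there are fields with $E<E^*$.

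\subsection{Earlier work}
Right-angled wedges were studied by Pan \cite{Pan}, and fields tangent to a face by Popoff \cite{PopT}. When the field is parallel to the edge, the problem is two-dimensional. In that case Bonnaillie \cite{Bon} obtained an expansion for small openings, starting with $\alpha/\sqrt3$, and Kachmar and Sundqvist \cite{KS} recently proved that $E<E^*$ for all $\alpha\in(0,\pi)$. For $b_2\ne0$, the upper bound $E\le\Xi_0|b_2|+C(\bB)\alpha^2$ is due to Popoff \cite{Pop}. We borrow his radial test functions and his use of angular dilations and Agmon estimates.

For operators on a lattice or on the whole space, the Lipschitz dependence of spectral edges on a constant field goes back to Bellissard \cite{Bel}. We refer to Cornean and Purice \cite{CP} for extensions, and for Nenciu's bound with a logarithmic loss for non-constant fields. Our basic tool, Lemma \ref{L:average}, is an estimate of this kind that holds on any open set and allows discontinuous perturbations of the field. Its proof adapts Lieb's averaging over translated test functions \cite{Lieb}. Averages of Gaussian test functions were used for the magnetic Neumann problem by Colbois, L\'ena, Provenzano and Savo \cite{CLPS}.

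\subsection{Plan of the article}
Section \ref{S:reduction} contains the reduction to the sector and the known results that we use. In Section \ref{S:pert} we perturb the field and the domain, for an arbitrary open set. Section \ref{S:thin} deals with small openings. We prove \eqref{E:intro} in Section \ref{S:lip} and study the singularities of $E$ in Section \ref{S:sing}.

\section{Reduction to the sector and known results}\label{S:reduction}

\subsection{The reduced quadratic form}
Let $a(\psi):=b_2\cos\psi-b_1\sin\psi$. On $\cW_\alpha$, the potential $-b_3r\psi\nabla r-ra(\psi)\nabla x_3$ is gauge equivalent to a linear potential with curl $\bB$. A Fourier transform in $x_3$ gives
\begin{equation}\label{E:fibers}
E(\bB,\alpha)=\inf_{\tau\in\R}\ \inf_{\|u\|=1}\FQ^\tau_{\bB,\alpha}(u),
\end{equation}
where, with $D_r=-i\partial_r$ and norms in $L^2(\cS_\alpha)$,
\[
\FQ^\tau_{\bB,\alpha}(u):=\|(D_r+b_3r\psi)u\|^2+\|r^{-1}\partial_\psi u\|^2+\|(ra(\psi)-\tau)u\|^2 .
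\]
The form domain consists of the $u\in L^2(\cS_\alpha)$ for which the three terms are finite. A couple $(\tau,u)$ that attains the infimum in \eqref{E:fibers} will be called a \emph{ground pair}.

We will use the IMS formula: if real Lipschitz functions $\chi_j$ satisfy $\sum\chi_j^2=1$, each of the Schr\"odinger forms $\FQ$ considered here satisfies
$\FQ(u)=\sum\FQ(\chi_ju)-\sum\|u\nabla\chi_j\|^2$.

\subsection{Auxiliary model problems}\label{SS:models}
\paragraph{The de Gennes operator}
Let $\mu(\xi)$ be the first Neumann eigenvalue of $-\partial_t^2+(t-\xi)^2$ on $\R_+$, and let $\varphi_\xi$ be the positive normalized eigenfunction. Both are smooth in $\xi$. The function $\mu$ decreases up to a point $\xi_0$ and increases afterwards, and (see \cite{FH})
\[
\Theta_0:=\mu(\xi_0)\in(0,1),\qquad\delta_0:=\tfrac12\mu''(\xi_0)>0 .
\]

\paragraph{Half-spaces}
Let $\Pi$ be a half-space with unit normal $\bn$, and let $\theta\in[0,\frac\pi2]$ be the angle between $\bB$ and $\partial\Pi$. Then $E(\bB,\Pi)=|\bB|\sigma(\theta)$, where $\sigma$ increases continuously from $\Theta_0$ to $1$, and
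\begin{equation}\label{E:sigma}
\sigma(\theta)=\Theta_0+\sqrt{\delta_0}\,\theta+o(\theta)\quad\text{as }\theta\to0 .
\end{equation}
For $\theta\in(0,\frac\pi2)$ we have $\sigma(\theta)<1$, and $\sigma(\theta)$ is an eigenvalue, with a positive eigenfunction, of the Neumann operator $-\Delta+\operatorname{dist}(\cdot,\Upsilon)^2$ on a half-plane. Here $\Upsilon$ is any line making the angle $\theta$ with the boundary. For these facts see \cite{LP,HM,FH}. The Landau bound in the planes parallel to $\partial\Pi$ gives $E(\bB,\Pi)\ge|\bB\cdot\bn|$. Hence
\begin{equation}\label{E:half}
E(\bB,\Pi)\ge\max\{\Theta_0|\bB|,\,|\bB\cdot\bn|\}.
\end{equation}

\paragraph{A radial problem}
For $b,c\ge0$ we define
\begin{equation}\label{D:Lambda}
\begin{gathered}
\Lambda(b,c):=\inf_{\tau\in\R}\ \inf_{w}\int_0^\infty\Big(|w'|^2+\big((br-\tau)^2+c^2r^2\big)|w|^2\Big)r\d r,\\
\Xi_0:=\Lambda(1,0),
\end{gathered}
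\end{equation}
where $w$ is normalized in $L^2(\R_+,r\d r)$. The infimum defining $\Xi_0$ is attained at a couple $(\tau_0,z_0)$, and $\Xi_0\le\sqrt{4-\pi}<1$ (see \cite{Yaf} and \cite[Proposition 2.6]{PopA}). By scaling $\Lambda(b,0)=\Xi_0b$. Moreover $\Lambda(0,c)=2c$, the ground energy of a 2d harmonic oscillator.

\subsection{Ground pairs below the energy of the faces}
\begin{theo}[{\cite[Theorem 3.6 and Proposition 4.2]{Pop}}]\label{T:Popoff}
Let $\bB\in\dS^2$ and $\alpha\in(0,2\pi)\setminus\{\pi\}$. Then $E(\bB,\alpha)\le E^*(\bB,\alpha)$. If the inequality is strict, there exists a ground pair $(\tau,u)$. On any set of parameters where $\alpha$ and $E^*-E$ have positive lower bounds, one has $\|e^{\nu r}u\|\le C$ with uniform constants $\nu,C>0$.
\end{theo}

\section{Perturbation of the field and of the domain}\label{S:pert}
In this section $\Omega\subset\R^3$ is any non-empty open set.

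\subsection{An averaging lemma}
In the next lemma the function $f$ need not be bounded.

\begin{lem}\label{L:average}
Let $\bA\in L^\infty_{\rm loc}(\Omega,\R^3)$, and let $f,h:\Omega\to\R$ be locally Lipschitz with bounded gradients. Then
\[
|e(\bA+f\nabla h,\Omega)-e(\bA,\Omega)|\le\|\nabla f\|_\infty\|\nabla h\|_\infty .
\]
\end{lem}

\begin{proof}
For $s>0$ let $\gamma(k):=(2\pi s)^{-1/4}e^{-k^2/(4s)}$. Its integrals over $\R$ satisfy
\[
\int\gamma^2=1,\qquad\int k^2\gamma^2=s,\qquad\int(\gamma')^2=\frac1{4s},\qquad\int k\gamma^2=\int\gamma\gamma'=0 .
\]
Write $P=-i\nabla-\bA$, and let $u\in L^2(\Omega)$ with $Pu\in L^2(\Omega)$. For $k\in\R$ we set $v_k:=e^{ikh}\gamma(f-k)u$. Then $\int\|v_k\|^2\d k=\|u\|^2$ and
\[
e^{-ikh}(P-f\nabla h)v_k=\gamma(f-k)Pu-(f-k)\gamma(f-k)\,u\nabla h-i\gamma'(f-k)\,u\nabla f .
\]
We take the squared modulus and integrate in $k$, at a fixed point of $\Omega$. The cross terms containing $Pu$ have integral zero. The cross term between the last two summands vanishes identically, since one is $u$ times a real vector and the other is $iu$ times a real vector. By Tonelli's theorem,
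\[
\int_\R\|(P-f\nabla h)v_k\|^2\d k=\|Pu\|^2+s\|u\nabla h\|^2+\frac1{4s}\|u\nabla f\|^2 .
\]
In particular $v_k$ is an admissible test function for almost every $k$, so the left side is at least $e(\bA+f\nabla h,\Omega)\|u\|^2$. Taking the infimum over $u$ gives
\[
e(\bA+f\nabla h,\Omega)\le e(\bA,\Omega)+s\|\nabla h\|_\infty^2+\frac1{4s}\|\nabla f\|^2_\infty .
\]
The infimum over $s$ gives one of the two inequalities. For the other, replace $(\bA,f)$ with $(\bA+f\nabla h,-f)$.
\end{proof}

\begin{cor}\label{C:field}
For all $\bB,\bB'\in\R^3$ we have
\[
|E(\bB,\Omega)-E(\bB',\Omega)|\le|\bB-\bB'|\quad\text{and}\quad E(\bB,\Omega)\le|\bB| .
\]
\end{cor}

\begin{proof}
In suitable orthonormal coordinates $(y_1,y_2,y_3)$, the field $\bB'-\bB$ is the curl of $|\bB'-\bB|\,y_1\nabla y_2$, so Lemma \ref{L:average} gives the first bound. The second follows because $E(0,\Omega)=0$: without field, the Rayleigh quotient of $e^{-s|x|}$ equals $s^2$.
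\end{proof}

\subsection{Bi-Lipschitz deformations}
\begin{theo}\label{T:deform}
There is a universal constant $C$ with the following property. Let $\Phi:\Omega\to\Omega'$ be a locally bi-Lipschitz homeomorphism between open subsets of $\R^3$. Assume that $|D\Phi-I|\le\delta\le\frac12$ almost everywhere, in operator norm. Then
\[
\forall\bB\in\R^3,\qquad|E(\bB,\Omega')-E(\bB,\Omega)|\le C\delta|\bB| .
\]
\end{theo}

\begin{proof}
We choose orthonormal coordinates in which $\bA=|\bB|\,y_1\nabla y_2$ has curl $\bB$, and we set $\Phi^*\bA:=D\Phi^{\top}(\bA\circ\Phi)$. We have
\[
(-i\nabla-\Phi^*\bA)(u\circ\Phi)=D\Phi^{\top}\big((-i\nabla-\bA)u\big)\circ\Phi ,
\]
and the singular values of $D\Phi$ lie in $[1-\delta,1+\delta]$. With $K=(\frac{1+\delta}{1-\delta})^5$, a change of variables gives
\[
K^{-1}e(\Phi^*\bA,\Omega)\le E(\bB,\Omega')\le K\,e(\Phi^*\bA,\Omega).
\]
Let $X_j:=y_j\circ\Phi-y_j$, so that $|\nabla X_j|\le\delta$. Then
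\[
\Phi^*\bA-\bA=|\bB|\big(X_1\nabla(y_2+X_2)-X_2\nabla y_1+\nabla(y_1X_2)\big).
\]
The last term is removed by a change of gauge. Lemma \ref{L:average} applies to each of the other two and yields
\[
|e(\Phi^*\bA,\Omega)-E(\bB,\Omega)|\le\delta(2+\delta)|\bB| .
\]
We conclude with $E(\bB,\Omega)\le|\bB|$ and $K=1+O(\delta)$.
\end{proof}

\begin{rem}
No bound on $\Phi(x)-x$ is required. The theorem therefore applies to deformations of cones, such as the tangent cones at the vertices of a polyhedron.
\end{rem}

\section{Wedges of small opening}\label{S:thin}
The angular dilation from $\cW_\alpha$ onto $\cW_{\alpha'}$ has a distortion of order $|\alpha-\alpha'|/\alpha$, so Theorem \ref{T:deform} gives no uniform bound as $\alpha\to0$. This regime needs a separate analysis.

Throughout the section $\bB\in\dS^2$ and $\alpha\in(0,1]$. Replacing $\bB$ with $-\bB$ if necessary, we assume $b_2\ge0$. The letter $C$ denotes universal constants, and we write $E$ for $E(\bB,\alpha)$. The relevant scale of energy is
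\[
\eps:=b_2+\alpha .
\]

\subsection{Radial test functions}
Let $\langle\cdot\rangle$ denote the mean over $\psi\in(-\frac\alpha2,\frac\alpha2)$. We set
\begin{equation}\label{D:bc}
b:=\langle a\rangle=b_2\,\frac{\sin(\alpha/2)}{\alpha/2},\qquad c:=\big\langle b_3^2\psi^2+(a-b)^2\big\rangle^{1/2}.
\end{equation}
Since $|a'|\le1$, we have $|a-b|\le\frac\alpha2$ and $c\le\alpha$. Also $(1-\frac{\alpha^2}{24})b_2\le b\le b_2$.

\begin{lem}\label{L:upper}
There is a universal constant $C_0$ such that
\[
E\le\Lambda(b,c)\le\Xi_0b_2+C_0\frac{\alpha^2}{\eps}\le\Xi_0b_2+C_0\alpha .
\]
\end{lem}

\begin{proof}
We have $\langle b_3^2r^2\psi^2+(ra-\tau)^2\rangle=(br-\tau)^2+c^2r^2$. Taking real radial functions in \eqref{E:fibers} gives the first inequality. Next, let $\omega:=\sqrt{b^2+c^2}>0$. In \eqref{D:Lambda} we take $w(r)=\sqrt\omega\,z_0(\sqrt\omega\,r)$ and $\tau=b\tau_0/\sqrt\omega$. With norms in $L^2(\R_+,r\d r)$,
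\[
\Lambda(b,c)\le\omega\|z_0'\|^2+\frac{b^2}\omega\|(r-\tau_0)z_0\|^2+\frac{c^2}\omega\|rz_0\|^2\le\Xi_0\omega+C\frac{c^2}\omega .
\]
Finally $\omega-b\le c^2/\omega\le\alpha^2/\sqrt{b^2+\alpha^2}\le C\alpha^2/\eps$.
\end{proof}

\subsection{Localization at the scale $\eps^{-1/2}$}
We first bound the energy far from the edge, by comparison with a wedge of fixed opening $\beta$.

\begin{lem}\label{L:far}
There are universal constants $\beta\in(0,1)$ and $\kappa>0$ such that the following holds for $\alpha\le\beta$. We have $E^*(\bB,\alpha)\ge E+\kappa\eps$. Moreover, for all $\tau\in\R$, all $R>0$ and all $u$ in the form domain that vanish on $\{r<R\}$,
\[
\FQ^\tau_{\bB,\alpha}(u)\ge\big(E+\kappa\eps-CR^{-2}\big)\|u\|^2 .
\]
\end{lem}

\begin{proof}
Fix $\eta\in(0,1-\Xi_0)$. Then fix $\beta\in(0,1)$ so small that
\begin{equation}\label{E:beta}
(1-\eta)\cos\tfrac\beta2>\Xi_0\quad\text{and}\quad\eta\Theta_0\cot\tfrac\beta2-1>2C_0 .
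\end{equation}
Let $m:=\tan\frac\alpha2\ge\frac\alpha2$, $t:=m\cot\frac\beta2\le1$ and $\bB_t:=(tb_1,b_2,tb_3)$. We have $|\bB_t|\ge t$. The normals $\bn^\pm=(-\sin\frac\beta2,\pm\cos\frac\beta2,0)$ to the faces of $\cW_\beta$ satisfy $|\bB_t\cdot\bn^\pm|\ge(b_2-m)\cos\frac\beta2$. A convex combination of the two bounds in \eqref{E:half} gives
\[
E^*(\bB_t,\beta)\ge(1-\eta)\,b_2\cos\tfrac\beta2+\big(\eta\Theta_0\cot\tfrac\beta2-1\big)m .
\]
By \eqref{E:beta} and Lemma \ref{L:upper}, there is a universal $\kappa>0$ such that
\begin{equation}\label{E:gap}
E^*(\bB_t,\beta)\ge E+\kappa\eps .
\end{equation}

The map $y\mapsto x=(y_1,ty_2,y_3)$ sends $\cW_\beta$ onto $\cW_\alpha$ and $\Pi^\pm_\beta$ onto $\Pi^\pm_\alpha$. If $\bA$ is linear with curl $\bB$, then $\widetilde\bA(y):=(A_1,tA_2,A_3)(x)$ has curl $\bB_t$. For $v(y)=U(x)$, the components of $(-i\nabla-\widetilde\bA)v$ are those of $(-i\nabla-\bA)U$ multiplied by $1$, $t$ and $1$. So the Rayleigh quotient of $v$ is at most that of $U$. Applied to the half-spaces, this gives $E^*(\bB,\alpha)\ge E^*(\bB_t,\beta)$, and the first assertion follows.

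Now let $U$ be defined on $\cW_\alpha$ and vanish on $\{r<R\}$. Then $v$ also vanishes on $\{r<R\}$. Fix smooth functions $\chi_\pm(\psi)$ such that $\chi_+^2+\chi_-^2=1$ and $\chi_\pm=0$ near $\psi=\mp\frac\beta2$. They satisfy $|\nabla\chi_\pm|\le C/r$, and $\chi_\pm v$ extends by zero to a test function on $\Pi_\beta^\pm$. By the IMS formula, the Rayleigh quotient of $v$, and hence that of $U$, is at least $E^*(\bB_t,\beta)-CR^{-2}$.

In the gauge of Section \ref{S:reduction}, we apply this to $U=e^{-i\tau x_3}\chi(x_3/n)u$, with $\chi\in C_0^\infty(\R)$ real and non-zero. Letting $n\to\infty$ and using \eqref{E:gap} gives the second assertion.
\end{proof}

By Lemma \ref{L:far} and Theorem \ref{T:Popoff}, a ground pair exists whenever $\alpha\le\beta$.

\begin{lem}\label{L:agmon}
Let $\alpha\le\beta$ and let $(\tau,u)$ be a ground pair. Then
\[
\|r^ku\|\le C\eps^{-k/2}\quad(k=1,2,3),\qquad\|r^2\partial_ru\|+\|r^2(br-\tau)u\|\le C\eps^{-1/2}.
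\]
\end{lem}

\begin{proof}
Let $\nu:=\frac12\sqrt\kappa$, $\phi:=\nu\sqrt\eps\,\min\{r,n\}$ and $w:=e^\phi u$. Testing the eigenvalue equation against $e^{2\phi}u$ gives
\begin{equation}\label{E:agmon}
\FQ^\tau_{\bB,\alpha}(w)=E\|w\|^2+\|w\nabla\phi\|^2\le(E+\tfrac14\kappa\eps)\|w\|^2 .
\end{equation}
Let $R=L\eps^{-1/2}$. Choose radial functions with $\chi_1^2+\chi_2^2=1$, $\chi_1=1$ for $r\le R$, $\chi_1=0$ for $r\ge2R$, and $|\nabla\chi_j|\le C/R$. The IMS formula and Lemma \ref{L:far} give
\[
\FQ^\tau_{\bB,\alpha}(w)\ge E\|w\|^2+\kappa\eps\|\chi_2w\|^2-CL^{-2}\eps\|w\|^2 .
\]
We fix $L$ such that $CL^{-2}\le\frac\kappa4$. Then $\|\chi_2w\|^2\le\frac12\|w\|^2$, so $\|w\|^2\le2\|\chi_1w\|^2\le2e^{4\nu L}$. Since $E\le C\eps$, \eqref{E:agmon} gives $\FQ^\tau_{\bB,\alpha}(w)\le C\eps$. Letting $n\to\infty$, we obtain with $W:=e^{\nu\sqrt\eps\,r}$
\[
\|Wu\|\le C,\qquad\|W(D_r+b_3r\psi)u\|+\|W(ra-\tau)u\|\le C\sqrt\eps .
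\]
Now $r^k\le C\eps^{-k/2}W$ for $k\le3$. This gives the first estimate, as well as
\[
\|r^2(D_r+b_3r\psi)u\|+\|r^2(ra-\tau)u\|\le C\eps^{-1/2}.
\]
Removing $b_3r\psi$ and replacing $a$ with $b$ costs at most $\alpha\|r^3u\|\le C\eps^{-1/2}$, because $\alpha\le\eps$.
\end{proof}

\subsection{Asymptotics of the ground energy}
\begin{theo}\label{T:thin}
Let $\bB\in\dS^2$ with $b_2\ge0$, let $\alpha\in(0,\beta]$, and let $b,c$ be given by \eqref{D:bc}. Then, for every ground pair $(\tau,u)$,
\begin{equation}\label{E:thin}
0\le\Lambda(b,c)-E(\bB,\alpha)\le\frac{C\alpha^4}{b_2+\alpha},\qquad\|r^{-1}\partial_\psi u\|^2\le\frac{C\alpha^4}{b_2+\alpha}.
\end{equation}
Consequently
\begin{equation}\label{E:limit}
|E(\bB,\alpha)-\Xi_0b_2|\le\frac{C\alpha^2}{b_2+\alpha},
\end{equation}
and $E(\bB,\alpha)=\frac{\alpha}{\sqrt3}+O(\alpha^3)$ for every unit field with $b_2=0$.
\end{theo}

\begin{proof}
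Let $N:=\|r^{-1}\partial_\psi u\|$. The functions
\[
k_1:=b_3\psi,\qquad k_2:=a-b,\qquad k_3:=k_1^2+k_2^2-c^2
\]
have mean zero. They therefore have primitives $K_j$ vanishing at both points $\pm\frac\alpha2$, and $|K_1|+|K_2|\le C\alpha^2$, $|K_3|\le C\alpha^3$. Expanding the squares in $E=\FQ^\tau_{\bB,\alpha}(u)$, we get
\begin{equation}\label{E:expand}
E=\int\Big(|\partial_ru|^2+\big((br-\tau)^2+c^2r^2\big)|u|^2\Big)+N^2+R_1+R_2+R_3 ,
\end{equation}
where integrals are over $\cS_\alpha$ for the measure $r\d r\d\psi$, and
\begin{align*}
R_1&:=2\int k_1r\Im(\bar u\,\partial_ru)=4\int K_1\Im\big((r^2\partial_r\bar u+r\bar u)\,r^{-1}\partial_\psi u\big),\\
R_2&:=2\int k_2r(br-\tau)|u|^2=-4\int K_2\,r^2(br-\tau)\Re(\bar u\,r^{-1}\partial_\psi u),\\
R_3&:=\int k_3r^2|u|^2=-2\int K_3\,r^3\Re(\bar u\,r^{-1}\partial_\psi u).
\end{align*}
The right-hand expressions come from an integration by parts in $\psi$, followed for $R_1$ by one in $r$. There are no boundary terms. The identity for $R_1$ is first obtained for $u\in C_0^\infty(\overline{\cS_\alpha})$. It extends by density, since both sides are continuous for the norm $\|(1+r^2)u\|+\|(1+r^2)\partial_ru\|+\|r^{-1}\partial_\psi u\|$.

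By Lemma \ref{L:agmon} and $\alpha\le\eps$,
\[
|R_1|+|R_2|+|R_3|\le C\big(\alpha^2\eps^{-1/2}+\alpha^3\eps^{-3/2}\big)N\le\tfrac12N^2+C\alpha^4\eps^{-1}.
\]
Applying \eqref{D:Lambda} on almost every ray, we see that the integral in \eqref{E:expand} is at least $\Lambda(b,c)$. Hence
\[
E\ge\Lambda(b,c)+\tfrac12N^2-C\alpha^4\eps^{-1}.
\]
Together with $E\le\Lambda(b,c)$, this proves \eqref{E:thin}. Estimate \eqref{E:limit} follows from Lemma \ref{L:upper} and $\Lambda(b,c)\ge\Xi_0b\ge\Xi_0b_2-\frac{\alpha^2}{24}$. If $b_2=0$, then $b=0$ and $c^2=\frac{\alpha^2}{12}+O(\alpha^4)$, and we use $\Lambda(0,c)=2c$.
\end{proof}

\section{Lipschitz continuity}\label{S:lip}

\subsection{Angular dilations}
Let $u$ be normalized in $L^2(\cS_\alpha)$, and let $t=\alpha'/\alpha$. The function $u_t(r,\psi):=t^{-1/2}u(r,\psi/t)$ is normalized in $L^2(\cS_{\alpha'})$, and
\begin{equation}\label{E:dilation}
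\FQ^\tau_{\bB,\alpha'}(u_t)=\|(D_r+tb_3r\psi)u\|^2+t^{-2}\|r^{-1}\partial_\psi u\|^2+\|(ra(t\psi)-\tau)u\|^2 .
\end{equation}
Recall that $\beta$ is the universal angle of Lemma \ref{L:far}.

\begin{lem}\label{L:angle}
There is a universal constant $C$ such that, for every $\bB\in\dS^2$, the function $E(\bB,\cdot)$ is $C$-Lipschitz on $(0,\beta]$ and on $[\beta,2\pi]$.
\end{lem}

\begin{proof}
{\sc Small openings:} We may assume $b_2\ge0$. Let $\alpha,\alpha'\in(0,\beta]$ with $t=\alpha'/\alpha\in[\frac12,2]$, and let $(\tau,u)$ be a ground pair for $(\bB,\alpha)$. Both $|t\psi-\psi|$ and $|a(t\psi)-a(\psi)|$ are at most $|t-1|\alpha$. By \eqref{E:dilation} and the Cauchy--Schwarz inequality,
\begin{multline*}
E(\bB,\alpha')-E(\bB,\alpha)\\
\le C|t-1|\Big(\|r^{-1}\partial_\psi u\|^2+\alpha\sqrt{E(\bB,\alpha)}\,\|ru\|+\alpha^2\|ru\|^2\Big).
\end{multline*}
We have $\|r^{-1}\partial_\psi u\|^2\le C\alpha^3$ by Theorem \ref{T:thin}. Lemmas \ref{L:upper} and \ref{L:agmon} give $E(\bB,\alpha)\le C\eps$ and $\|ru\|^2\le C/\eps$, with $\eps\ge\alpha$. So the bracket is at most $C\alpha$, and $E(\bB,\alpha')-E(\bB,\alpha)\le C|\alpha'-\alpha|$. The roles of $\alpha$ and $\alpha'$ can be exchanged. The restriction on $t$ is removed by subdividing the interval between them.

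{\sc Other openings:} Let $\alpha,\alpha'\in[\beta,2\pi]$ and $t=\alpha'/\alpha$. The map $\Phi:(r,\psi,x_3)\mapsto(r,t\psi,x_3)$ is a diffeomorphism from $\cW_\alpha$ onto $\cW_{\alpha'}$. Its differential is a stretching by $t$ in the angular direction followed by a rotation of angle $(t-1)\psi$. Hence
\[
|D\Phi-I|\le|t-1|(1+|\psi|)\le(\beta^{-1}+\tfrac12)|\alpha-\alpha'| .
\]
We apply Theorem \ref{T:deform} if the right side is at most $\frac12$, and we subdivide otherwise.
\end{proof}

\subsection{Main theorem}
\begin{theo}\label{T:main}
Set $E(\bB,0):=\Xi_0|b_2|$. There is a universal constant $C$ such that, for all $\bB,\bB'\in\R^3$ and all $\alpha,\alpha'\in[0,2\pi]$,
\[
|E(\bB,\alpha)-E(\bB',\alpha')|\le|\bB-\bB'|+C|\bB|\,|\alpha-\alpha'| .
\]
\end{theo}

\begin{proof}
For $\bB\in\dS^2$, the function $E(\bB,\cdot)$ is $C$-Lipschitz on $(0,2\pi]$ by Lemma \ref{L:angle}, and continuous at $0$ by \eqref{E:limit}. By homogeneity, $|E(\bB,\alpha)-E(\bB,\alpha')|\le C|\bB|\,|\alpha-\alpha'|$ for all $\bB\in\R^3$. Finally $|E(\bB,\alpha')-E(\bB',\alpha')|\le|\bB-\bB'|$. This follows from Corollary \ref{C:field} if $\alpha'>0$, and from $\Xi_0<1$ if $\alpha'=0$.
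\end{proof}

\begin{rem}
The coefficient $1$ in front of $|\bB-\bB'|$ is optimal in Theorem \ref{T:main}: take $\alpha=\alpha'=\pi$, $\bB=(1,0,0)$ and $\bB'=0$. We have not determined the best value of $C$. It is at least $1/\sqrt3$, by the last assertion of Theorem \ref{T:thin}.
\end{rem}

\section{Singularities of the ground energy}\label{S:sing}
In this section $g=(\bB,\alpha)$ denotes a point of $\dS^2\times(0,2\pi)$. We introduce the closed set
\[
\Sigma:=\{g:\ \bB\text{ is tangent to a face of }\cW_\alpha\text{ and }E(g)=\Theta_0\}.
\]

\subsection{Semiconcavity}
A function is \emph{locally semiconcave} if, in local coordinates near each point, it becomes concave after subtracting a multiple of $|g|^2$. A finite infimum of functions with uniformly bounded second derivatives has this property.

\begin{theo}\label{T:semi}
The function $E$ is locally semiconcave on $(\dS^2\times(0,2\pi))\setminus\Sigma$.
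\end{theo}

\begin{proof}
Let $g_*=(\bB_*,\alpha_*)\notin\Sigma$.

\emph{Case 1: $\bB_*$ is not tangent to a face.} We construct deformations that carry the field $\bB_*$ exactly to $\bB$. Write $x'=(x_1,x_2)$, $\ell_\bB(x'):=b_1x_2-b_2x_1$ and $\bt_\alpha^\pm:=(\cos\frac\alpha2,\pm\sin\frac\alpha2)$. The field $\bB$ corresponds to the 2-form
\[
\omega_\bB=b_3\d x_1\wedge{\rm d}x_2+{\rm d}\ell_\bB\wedge{\rm d}x_3 ,
\]
and our assumption reads $\ell_{\bB_*}(\bt^\pm_{\alpha_*})\ne0$. Choose $\bw$ close to $(1,0)$ with $\ell_{\bB_*}(\bw)\ne0$, so that the ray $\R_+\bw$ cuts $\cS_{\alpha_*}$ into two sectors $S^\pm$ of opening less than $\pi$. For $g$ near $g_*$, let $\Psi_g$ be linear on each of them, with
\[
\Psi_g(\bw)=\frac{\ell_{\bB_*}(\bw)}{\ell_\bB(\bw)}\,\bw,\qquad\Psi_g(\bt^\pm_{\alpha_*})=\frac{\ell_{\bB_*}(\bt^\pm_{\alpha_*})}{\ell_\bB(\bt^\pm_\alpha)}\,\bt_\alpha^\pm .
\]
This is a bi-Lipschitz map from $\cS_{\alpha_*}$ onto $\cS_\alpha$, and $\ell_\bB\circ\Psi_g=\ell_{\bB_*}$. Let $j_g^\pm$ be its Jacobian on $S^\pm$. Since $\ell_{\bB_*}(\bw)\ne0$, there is a unique function $\lambda_g$, linear on each $S^\pm$ and zero on $\R_+\bw$, such that
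\[
{\rm d}\ell_{\bB_*}\wedge{\rm d}\lambda_g=(b_{*,3}-b_3j_g^\pm)\d x_1\wedge{\rm d}x_2\quad\text{on }S^\pm .
\]
Then $\Phi_g(x',x_3):=(\Psi_g(x'),x_3+\lambda_g(x'))$ maps $\cW_{\alpha_*}$ onto $\cW_\alpha$, and $\Phi_g^*\omega_\bB=\omega_{\bB_*}$. The two values $M_g^\pm$ of $(D\Phi_g^\top)^{-1}$ are smooth in $g$ and equal to $I$ at $g_*$.

Let $\bA$ and $\bA_*$ be linear potentials for $\bB$ and $\bB_*$. The locally bounded field $\Phi_g^*\bA-\bA_*$ is curl-free on the simply connected set $\cW_{\alpha_*}$, so it is a gradient. With $P_*=-i\nabla-\bA_*$ we obtain
\[
E(g)=\inf_{\|u\|=1}\ \frac{\sum_\pm j_g^\pm\int_{S^\pm\times\R}|M_g^\pm P_*u|^2}{\sum_\pm j_g^\pm\int_{S^\pm\times\R}|u|^2}\ .
\]
For $g$ near $g_*$ the quotient is at least $\frac12\|P_*u\|^2$, while $E(g)\le1$. We may therefore restrict the infimum to $\|P_*u\|^2\le3$. The remaining quotients have uniformly bounded second derivatives in $g$.

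\emph{Case 2: $\bB_*$ is tangent to a face.} Since $g_*\notin\Sigma$, we have $\alpha_*\ne\pi$ and $E(g_*)<\Theta_0=E^*(g_*)$. By continuity, $E^*-E$ has a positive lower bound on a small neighborhood $G$ of $g_*$. For each $\hat g=(\hat\bB,\hat\alpha)\in G$, Theorem \ref{T:Popoff} provides a ground pair $(\hat\tau,\hat u)$, with $\|r\hat u\|$ bounded uniformly. Let
\[
F_{\hat g}(g):=\FQ^{\hat\tau}_{\bB,\alpha}(\hat u_{\alpha/\hat\alpha}).
\]
Then $F_{\hat g}\ge E$ with equality at $\hat g$, so $E=\inf_{\hat g\in G}F_{\hat g}$ on $G$. By \eqref{E:dilation}, the second derivatives of $F_{\hat g}$ are bounded by a constant times $E(\hat g)+\|r\hat u\|^2$.
\end{proof}

\subsection{Two points of non-differentiability}
For small $p,p'\in\R$, we consider the almost right-angled sector
\[
S(p,p'):=\{(y,z)\in\R^2:\ y>pz,\ z>p'y\}
\]
and the energy
\[
\mathcal E(p,p'):=\inf_{\tau\in\R}\ \inf_{\|u\|=1}\int_{S(p,p')}\big(|\nabla u|^2+(y-\tau)^2|u|^2\big).
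\]
We estimate it by the Born--Oppenheimer method, which is also the one behind \eqref{E:sigma}.

\begin{lem}\label{L:BO}
As $p\to0$, uniformly for $|p'|\le|p|$,
\[
\mathcal E(p,p')=\Theta_0+\Theta_0\sqrt{\delta_0}\,|p|+o(|p|).
\]
\end{lem}

\begin{proof}
The variables $t=y-pz$ and $s=z-p'y$ map $S(p,p')$ onto $\R_+^2$. We have $y=(t+ps)/(1-pp')$ and
\[
|\nabla u|^2=(1+p^2)|\partial_tu|^2+(1+p'^2)|\partial_su|^2-2(p+p')\Re(\partial_tu\,\partial_s\bar u).
\]
The last term is at most $2|p|^{3/2}|\partial_tu|^2+2|p|^{1/2}|\partial_su|^2$ in absolute value. After rescaling $\tau$, and up to factors $1+O(|p|^{3/2})$, the form is thus bounded above and below by forms
\[
F(u):=\int_{\R_+^2}\big(|\partial_tu|^2+(t+ps-\tau)^2|u|^2+m|\partial_su|^2\big)\d s\d t
\]
with $m=1+O(|p|^{1/2})$. It is enough to prove the expansion for the infimum of $F$ over $\tau$ and normalized $u$.

{\sc Lower bound:} Let $\delta\in(0,\delta_0)$. By Taylor's formula and the monotonicity of $\mu$ on each side of $\xi_0$, there is $\rho>0$ such that $\mu(\xi)\ge\Theta_0+\delta\min\{(\xi-\xi_0)^2,\rho^2\}$ on $\R$. With $s_0:=(\tau-\xi_0)/p$ we get
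\[
F(u)-\Theta_0\ge\int_{\R_+^2}\big(m|\partial_su|^2+\delta\min\{p^2(s-s_0)^2,\rho^2\}|u|^2\big).
\]
We apply the IMS formula in $s$, with $\chi_1=1$ for $|p(s-s_0)|\le\frac\rho2$ and $\chi_1=0$ for $|p(s-s_0)|\ge\rho$. The error is $O(p^2)$, uniformly in $\tau$. On $\chi_1u$ the form is a rescaled de Gennes form in $s$, so it is at least $\Theta_0\sqrt{m\delta}\,|p|\,\|\chi_1u\|^2$. On $\chi_2u$ it is at least $\frac14\delta\rho^2\|\chi_2u\|^2$. For small $p$ we obtain
\[
F(u)\ge\Theta_0+\Theta_0\sqrt{m\delta}\,|p|-O(p^2),
\]
and $\delta$ may be taken arbitrarily close to $\delta_0$.

{\sc Upper bound:} Let $\eta>0$. Choose $s_1\in\R$ and a real normalized function $w\in C_0^\infty([0,\infty))$ such that
\[
\int_0^\infty\big(w'^2+\delta_0(s-s_1)^2w^2\big)\d s\le\Theta_0\sqrt{\delta_0}+\eta .
\]
Take $\tau=\xi_0+p|p|^{-1/2}s_1$, $w_p(s)=|p|^{1/4}w(|p|^{1/2}s)$ and $u=\varphi_{\tau-ps}(t)\,w_p(s)$. On the support of $w_p$ we have $\tau-ps=\xi_0+O(|p|^{1/2})$. Since $\partial_\xi\varphi_\xi$ is orthogonal to $\varphi_\xi$,
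\begin{align*}
F(u)&=\int_0^\infty\big(\mu(\tau-ps)w_p^2+m(w_p')^2\big)\d s+O(p^2)\\
&\le\Theta_0+\big(\Theta_0\sqrt{\delta_0}+\eta\big)|p|+O(|p|^{3/2}).\qedhere
\end{align*}
\end{proof}

\begin{theo}\label{T:corner}
Let either $\bB=(\frac1{\sqrt2},\frac1{\sqrt2},0)$ and $\alpha_*=\frac\pi2$, or $\bB=(0,1,0)$ and $\alpha_*=\pi$. Then, as $\alpha\to\alpha_*$,
\[
E(\bB,\alpha)=\Theta_0+\tfrac12\Theta_0\sqrt{\delta_0}\,|\alpha-\alpha_*|+o(|\alpha-\alpha_*|).
\]
In particular $E$ is not differentiable at $(\bB,\alpha_*)$, and is not semiconcave near this point.
\end{theo}

\begin{proof}
In both cases $b_3=0$. In the orthonormal coordinates $y=b_2x_1-b_1x_2$ and $z=b_1x_1+b_2x_2$, the reduced form is $\int_{\cS_\alpha}(|\nabla u|^2+(y-\tau)^2|u|^2)$. Let $p:=-\tan\frac{\alpha-\alpha_*}2$.

In the first case $\cS_\alpha=S(p,p)$, so $E(\bB,\alpha)=\mathcal E(p,p)$. In the second case the problem is symmetric under $z\mapsto-z$, and $\cS_\alpha\cap\{z>0\}=S(p,0)$. Restriction to the two halves gives $E(\bB,\alpha)\ge\mathcal E(p,0)$, and even extension gives the opposite inequality. Lemma \ref{L:BO} concludes the proof.
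\end{proof}

We do not claim that $E$ is singular at every point of $\Sigma$.

\subsection{Comparison with the energy of the faces}
\begin{cor}\label{C:gap}
There is a universal constant $C$ such that, for all $\bB\in\dS^2$ and $\alpha\in(0,2\pi)\setminus\{\pi\}$,
\[
0\le E^*(\bB,\alpha)-E(\bB,\alpha)\le C|\alpha-\pi| .
\]
For $\bB=(0,1,0)$, this difference is equivalent to $\frac12(1-\Theta_0)\sqrt{\delta_0}\,|\alpha-\pi|$ as $\alpha\to\pi$ from either side.
\end{cor}

\begin{proof}
The lower bound is in Theorem \ref{T:Popoff}. Each $\Pi^\pm_\alpha$ is the image of $\cW_\pi$ under a rotation of angle $\frac12|\alpha-\pi|$. Rotating the field instead and using Corollary \ref{C:field}, we get $|E^*(\bB,\alpha)-E(\bB,\pi)|\le\frac12|\alpha-\pi|$. The upper bound now follows from Theorem \ref{T:main}. For $\bB=(0,1,0)$ we have $E^*(\bB,\alpha)=\sigma(\frac12|\alpha-\pi|)$, and we compare \eqref{E:sigma} with Theorem \ref{T:corner}.
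\end{proof}

So a slightly re-entrant edge can lower the energy. This remains true for every re-entrant opening.

\begin{prop}
For every $\alpha\in(\pi,2\pi)$, we have $E(\bB,\alpha)<E^*(\bB,\alpha)$ for all $\bB$ in a neighborhood of $(0,1,0)$.
\end{prop}

\begin{proof}
By continuity it is enough to treat $\bB=(0,1,0)$. Then $E^*(\bB,\alpha)=\sigma(\theta)$ with $\theta=\frac{\alpha-\pi}2\in(0,\frac\pi2)$. Let $H:=\{x_1>-x_2\tan\theta\}$. By Subsection \ref{SS:models}, the Neumann operator $-\Delta+(x_1+1)^2$ on $H$ has a positive eigenfunction $U$ with eigenvalue $\sigma(\theta)<1$. The density
\[
|\nabla U|^2+\big((x_1+1)^2-\sigma(\theta)\big)U^2
\]
has integral zero over $H$. It is positive on $H\cap\{x_2<0\}$, where $x_1>0$. So its integral is negative over $H\cap\{x_2>0\}=\cS_\alpha\cap\{x_2>0\}$. The function $u(x_1,x_2):=U(x_1,|x_2|)$ therefore satisfies $\FQ^{\tau}_{\bB,\alpha}(u)<\sigma(\theta)\|u\|^2$ for $\tau=-1$, and we conclude with \eqref{E:fibers}.
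\end{proof}

\begin{thebibliography}{99}

\bibitem{Bel} {\sc J.~Bellissard}. Lipshitz continuity of gap boundaries for Hofstadter-like spectra. {\em Comm. Math. Phys.} {\bf160} (1994) 599--613.

\bibitem{Bon} {\sc V.~Bonnaillie}. On the fundamental state energy for a Schr\"odinger operator with magnetic field in domains with corners. {\em Asymptot. Anal.} {\bf41} (2005) 215--258.

\bibitem{BDP} {\sc V.~Bonnaillie-No\"el, M.~Dauge, N.~Popoff}. Ground state energy of the magnetic Laplacian on corner domains. {\em M\'em. Soc. Math. Fr.} {\bf145} (2016).

\bibitem{CLPS} {\sc B.~Colbois, C.~L\'ena, L.~Provenzano, A.~Savo}. Geometric bounds for the magnetic Neumann eigenvalues in the plane. {\em J. Math. Pures Appl.} {\bf179} (2023) 454--497.

\bibitem{CP} {\sc H.~D.~Cornean, R.~Purice}. Spectral edge regularity of magnetic Hamiltonians. {\em J. Lond. Math. Soc.} {\bf92} (2015) 89--104.

\bibitem{FH} {\sc S.~Fournais, B.~Helffer}. {\em Spectral methods in surface superconductivity}. Birkh\"auser, Boston 2010.

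\bibitem{HM} {\sc B.~Helffer, A.~Morame}. Magnetic bottles for the Neumann problem: the case of dimension 3. {\em Proc. Indian Acad. Sci. Math. Sci.} {\bf112} (2002) 71--84.

\bibitem{KS} {\sc A.~Kachmar, M.~Sundqvist}. Bound states for the magnetic Neumann Laplacian in planar sectors. arXiv:2607.12600 (2026).

\bibitem{Lieb} {\sc E.~H.~Lieb}. On the lowest eigenvalue of the Laplacian for the intersection of two domains. {\em Invent. Math.} {\bf74} (1983) 441--448.

\bibitem{LP} {\sc K.~Lu, X.-B.~Pan}. Surface nucleation of superconductivity in 3-dimensions. {\em J. Differential Equations} {\bf168} (2000) 386--452.

\bibitem{Pan} {\sc X.-B.~Pan}. Upper critical field for superconductors with edges and corners. {\em Calc. Var. Partial Differential Equations} {\bf14} (2002) 447--482.

\bibitem{PopT} {\sc N.~Popoff}. The Schr\"odinger operator on an infinite wedge with a tangent magnetic field. {\em J. Math. Phys.} {\bf54}(4) (2013).

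\bibitem{PopA} {\sc N.~Popoff}. On the lowest energy of a 3D magnetic Hamiltonian with axisymmetric potential. arXiv:1309.6080 (2013).

\bibitem{Pop} {\sc N.~Popoff}. The model magnetic Laplacian on wedges. {\em J. Spectr. Theory} {\bf5} (2015) 617--661. Section and statement numbers refer to the preprint arXiv:1309.6077 (September 2013).

\bibitem{Yaf} {\sc D.~Yafaev}. On spectral properties of translationally invariant magnetic Schr\"odinger operators. {\em Ann. Henri Poincar\'e} {\bf9} (2008) 181--207.

\end{thebibliography}
\end{document}
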